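# A short proof of the classification of threefold extremal contractions of type (IA)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mori and Prokhorov classified extremal curve germs of type (IA) by means of a general hyperplane section through the central curve. We give a shorter proof. In the principal case, that of a cD/3 point, one weighted blowup makes the curve $K$-trivial, and it then contracts to a hypersurface point. This fact replaces the deformation arguments and the case analysis of the original proof.

## 1. Introduction

**1.1. Definition.** An *extremal curve germ* is an analytic germ $(X,C)$ of a terminal threefold along a complete curve, together with a contraction $f:(X,C)\to(Z,o)$ for which $f^{-1}(o)_{\rm red}=C$ and $-K_X$ is ample. Here $C$ is always irreducible. The contraction is flipping, divisorial, or, if $\dim Z=2$, a *$\mathbb Q$-conic bundle*.

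**1.2.** Suppose that $X$ has a single non-Gorenstein point $P$, of index $m$. The germ has type (IA) or (IA$^\vee$) when a general $F\in|-K_X|$ meets $C$ at $P$ alone and $P$ is not of type cAx/4. The type is (IA) when the preimage of $C$ on the index-one cover is irreducible [Mor88], [KM92].

Let $H$ be the divisor of a general function vanishing on $C$, and put $T=f(H)$. We write $\Delta(H,C)$ for the dual graph of the minimal resolution. A number stands for an exceptional curve with minus that self-intersection. The symbol $\diamond$ stands for a component of the proper transform $\tilde C$ of $C$, and $\bullet$ for such a component which is a $(-1)$-curve.

The classification of [MP11] consists of the following three theorems. We state the first with the flips of [KM92, §6] included.

**1.3. Theorem ([MP11, 1.4]).** *Let $(X,C)$ be of type (IA) with $P$ of type cD/3. Then $f$ is birational, and $H$ and $T$ are normal with rational singularities. The graph $\Delta(H,C)$ is one of the following, where the bracketed vertex may be absent.*

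```
(a) P simple:   [2]-•-3-2-3
                        |
                        3

                          2
                          |
(b) P double:   [2]-•-3-2-3-2
                          |
                          2

                    2
                    |
(c) P double:   •-2-3-2-3
                    |
                    2

                      2-2
                      |
(d) P triple:   •-2-2-3-2-2
                      |
                      2
```

*The part to the right of $\bullet$ lies over $P$. The bracketed vertex lies over a smooth point or a type (III) point (a Gorenstein singularity) of $X$. The contraction is divisorial in (a) and (b) with that vertex present, and in (d). There $T$ has type $A_2$, $D_4$ and $E_6$, respectively. In the other cases $f$ is flipping.*

**1.4. Theorem ([MP11, 1.5]).** *Let $(X,C)$ be a $\mathbb Q$-conic bundle germ of type (IA) with $m>2$. Then $P$ is of type cA/m and $H$ is not normal. The normalization $(H',C')$ has graph $\varDelta_1-\bullet-\varDelta_2$, where the chains resolve $\frac1m(1,a)$ and $\frac1m(1,-a)$, with $0<a<m$ prime to $m$. The germ $H$ is the germ of*
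$$\phi:=x^{2m-2a}y^2+x^{2a}z^2+yzu=0$$
*along the line $y=z=0$ in $\mathbb P(1,a,m-a,m)$. The germ $X$ is given in $\mathbb P(1,a,m-a,m)\times\mathbb C_t$ by*
$$\phi+\lambda_1x^{2m-a}y+\lambda_2x^{m-a}uy+\lambda_3x^{2m}+\lambda_4x^mu+\lambda_5u^2=0,\tag{1.4.1}$$
*where $\lambda_i\in t\,\mathbb C\{t\}$ and $t$ is a coordinate on $Z\simeq(\mathbb C^2,0)$.*

**1.5. Theorem ([MP11, 1.8], cf. [Tzi05]).** *Let $(X,C)$ be birational, of type (IA) or (IA$^\vee$), with $P$ of type cA/m. Then $(X,H+F)$ is LC, and one of the following holds.*

*(i) $H$ is normal and $(H,P)$ is a non-Du Val T-singularity. The curve $\tilde C$ is a $(-1)$-curve meeting its chain once. There is at most one other singular point. It has type A, and $\tilde C$ meets its chain once, at an end.*

*(ii) Every hyperplane section through $C$ is non-normal. The normalization $(H',C_1'+C_2')$ has graph*
$$\varDelta_1-\bullet-\varDelta_3-\diamond-\varDelta_2 .$$
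*Here $\varDelta_1,\varDelta_2$ are the conjugate strings $m/a$ and $m/(m-a)$, read outwards, and $\varDelta_3=[c_1,\dots,c_l]$ is the possibly empty chain over $Q'=C_1'\cap C_2'$. The surface $H$ is obtained by identifying $C_1'$ with $C_2'$, fixing $Q'$ and matching the other two singular points. One has*
$$\sum(c_i-2)\le2,\qquad \tilde C_1^2+\tilde C_2^2+5-\sum(c_i-2)\ge0.\tag{1.5.1}$$
*Both $\tilde C_i$ are contracted on the minimal resolution of $T$. At $P$, the curve $C$ is the first axis in a hypersurface of $\mathbb C^4/\boldsymbol\mu_m(1,a,-a,0)$, so the type is (IA).*

*Conversely, every birationally contractible surface germ $(H,C)$ as in (i) or (ii) is a hyperplane section of such a threefold germ.*

In the converse, $(H,C)$ itself determines whether the type is (IA) or (IA$^\vee$).

**1.6.** Theorem 1.3 is the hard part. The only earlier proof known to us is that of [MP11]; see also the survey [MP19]. It divides into cases according to an invariant $\ell(P)$ and the number of type (III) points. It uses $\ell$-splittings of successive thickenings of $C$, the classification of cD/3 flips, and a theorem on deforming divisorial contractions proved there with Douady spaces.

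We use none of these, and no result of [MP11]. We extend the coordinates at $P$ to pluri-anticanonical sections. After a weighted blowup they contract $C$ to a point of embedding dimension at most four (Lemma 3.4). The image of the exceptional divisor then needs only two equations, and this forces $H$ to be general enough to be resolved by a single computation.

For cA/m points we stay closer to [MP11]. Two short observations, 4.2 and 5.5, replace its analysis of strings. The auxiliary Theorems 1.9 and 1.10 of [MP11] are not needed and are not reproved.

**1.7. Remark.** Several ideas are borrowed. Lifting functions from $F$, and resolving $H$ by a weighted blowup, come from [Mor88], [KM92] and [MP11]. Blowing up the non-Gorenstein point of an extremal germ is the method of Chen and Hacon [CH11]. The anticanonical ring was advocated by Reid and used by Brown [Bro99]. The embedding in 3.4 is familiar from flops of length one. The first inequality in (1.5.1) is obtained from embedding dimensions as in [MP11], and the second from Tziolas's degree formula [Tzi09], which we rederive.

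**1.8. Conventions.** All spaces are complex analytic germs. The sign $\sharp$ denotes preimages on the index-one cover at $P$. We write $\mathfrak m$ for the maximal ideal of $\mathscr O_{Z,o}$. Adjunction, its inversion [Kaw07], and the classification of LC surface pairs [Kol92] are used freely.

## 2. Preliminaries

**2.1. Known facts.** Let $(X,C)$ be as in one of the three theorems.

**2.1.1.** One has $C\simeq\mathbb P^1$ and $\operatorname{Pic}X\simeq\mathbb Z$. By Kawamata–Viehweg vanishing, $H^1(X,-kK_X)=0$ for $k\ge0$, and also for $k=-1$ if $f$ is birational.

**2.1.2.** The surface $F$ is Du Val, and is of type A if $P$ is cA/m [Mor88, 7.3], [MP08, 1.3.7]. A $\mathbb Q$-conic bundle of type (IA) has a smooth base [MP08, 1.2].

**2.1.3.** If $m>2$, then $P$ is of type cA/m or cD/3 [Mor85]. In the latter case we have the local normal form [KM92, 6.5]
$$(X,P)=\{\alpha=0\}\subset\mathbb C^4_{x,y,z,t}/\boldsymbol\mu_3(1,1,2,0),\qquad\alpha=\delta(x,y)+\alpha_6+\alpha_9+\cdots,$$
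in which $C^\sharp$ is the $x$-axis and $F=\{x=0\}$. Subscripts denote homogeneous parts for the weights $(1,1,2,3)$. The form $\alpha_6$ contains $t^2$ and $z^3$, and the cubic $\delta$ is divisible by $y$ but not by $x$. The point is *simple*, *double* or *triple* according to the largest multiplicity of a factor of $\delta$.

**2.1.4.** On any resolution of a rational surface singularity, the maximal ideal cuts out the fundamental cycle. This is the least positive cycle having non-positive degree on every exceptional curve [Art66].

**2.1.5.** The non-Du Val T-singularities are the quotients $\frac1{dm^2}(1,dmb-1)$ with $b$ prime to $m$. Their strings arise from the index-two strings $[4]$ and $[3,2,\dots,2,3]$ by operations each raising $\sum(c_i-2)$ by one [KSB88, 3.10, 3.11]. Thus this sum exceeds $2$ when $m>2$.

**2.2. Notation.** Put $R_k=H^0(X,\mathscr O(kF))$. If $x$ is the equation of $F^\sharp$, multiplication by $x^k$ turns elements of $R_k$ into functions of character $k$ on $X^\sharp$. In particular $x\in R_1$. Restriction from $R_k$ to the functions of character $k$ on $F^\sharp$ has kernel $xR_{k-1}$. By 2.1.1 it is surjective for $k\ge1$, and also for $k=0$ if $f$ is birational.

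**2.3. Lemma.** *If $f$ is a $\mathbb Q$-conic bundle, then $\mathfrak m\mathscr O_F$ defines a scheme of length two in $F\subset\mathbb C^3$, whose tangent line is not in the tangent cone of $F$.*

*Proof.* The map $F\to Z$ is finite and flat of degree two. Hence the two coordinates of $Z$, lifted to $\mathbb C^3$, define a smooth curve meeting the double point $F$ with multiplicity exactly two. ∎

**2.4. Lemma.** *Let $\Gamma\simeq\mathbb P^1$ be a curve of negative self-intersection on a normal surface $S$, with $K_S\cdot\Gamma<0$. Then its transform $\tilde\Gamma$ on the minimal resolution $\mu$ is a $(-1)$-curve. At most one Gorenstein singular point lies on $\Gamma$. It has type A, and $\tilde\Gamma$ meets its chain once, at an end.*

*Proof.* Write $K_{\tilde S}=\mu^*K_S-D$ with $D\ge0$. Since $K_{\tilde S}\cdot\tilde\Gamma\ge-1$, equality holds and $D\cdot\tilde\Gamma<1$. Over a Gorenstein point which is not Du Val, all coefficients of $D$ are positive integers. So no such point lies on $\Gamma$.

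In a negative definite configuration, a $(-1)$-curve meets the union of the $(-2)$-curves at most once, counted with multiplicity. Contract it and repeat. ∎

## 3. Case cD/3

This section proves Theorem 1.3.

**3.1. Setup.** We use 2.1.3. Each coordinate has the least positive weight allowed by its character. Hence equivariant coordinate changes preserve the weight filtration and the shape of $\alpha$.

The graded ring of $X^\sharp$ is $G=\mathbb C[x,y,z,t]/(\delta)$, in which $x$ is not a zero divisor. That of $F^\sharp$ is $G/xG=\mathbb C[y,z,t]/(y^3)$. Let $L_k$ be the space of functions on $F^\sharp$ of character $k$ and weight at least $k$.

The functions $t,yz,y^3$ embed $F$ in $\mathbb C^3$. The relation $y^3z^3=(yz)^3$ shows that its tangent cone is $(y^3)^2=0$. So 2.2 and Lemma 2.3 give, for every kind of $f$,
$$\mathfrak m_F=\mathfrak m\mathscr O_F+\mathbb Cy^3,\qquad\mathfrak m_F^2\subset\mathfrak m\mathscr O_F.\tag{3.1.1}$$
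As $y^3\in L_6$, the ideal $\mathfrak m$ maps onto $L_3/L_6=\langle t,yz\rangle$.

Lifting from $F$, we may therefore assume that the coordinates are global sections:
$$x,y\in R_1,\qquad z\in R_2,\qquad t\in\mathfrak m.$$
On $C$, the functions $y/x$ and $z/x^2$ have poles of order less than one, so they are constant. After subtracting multiples of $x$ and $x^2$, the curve $C^\sharp$ is again the $x$-axis. We fix three more sections:

- $u\in R_3$, restricting to $1$ on $F^\sharp$;
- $h\in\mathfrak m$, with image $yz$ in $L_3/L_6$;
- $w\in R_1$, restricting to $z^2$. After subtracting a multiple of $x$, it has weight $4$.

Let $S_k\subset R_k$ consist of the sections of weight at least $k$, and $M_k\subset S_k$ of those of weight at least $k+3$. Then $M=\bigoplus_{k\ge0}M_k$ is an ideal of the ring $S=\bigoplus_{k\ge0}S_k$, and $M_0=\mathfrak m$.

**3.2. Lemma.** *The ideal $M$ is generated by $\mathfrak m$ and $w$.*

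*Proof.* Let $k\ge1$. First, $S_k\to L_k$ is surjective. Indeed, suppose that a lift of an element of $L_k$ has weight $k-3j<k$. Its leading form is then $x\,q(x,y,z,t)$ for some $q$. Subtracting $u^jx\,q(x,y,z,ut)\in R_k$ raises the weight and does not change the restriction.

Next, every nonzero monomial of weight at least $4$ in $G/xG$ is divisible by $t$, $yz$ or $z^2$. Hence $L_{k+3}=\mathfrak mL_k+wL_{k-1}+L_{k+6}$. By (3.1.1), $L_{k+3j}\subset\mathfrak mL_k$ for large $j$. Iteration gives
$$L_{k+3}=\mathfrak mL_k+wL_{k-1}.$$
For $k=1$ we may replace $wL_0$ by $\mathbb Cw$, by (3.1.1) and the identity $y^3z^2=y(yz)^2$.

Thus any $s\in M_k$ agrees on $F$ with an element of $\mathfrak mS_k+wS_{k-1}$. The difference is $xs'$, and $s'\in M_{k-1}$ because $x$ is not a zero divisor in $G$. Induction on $k$ finishes the proof. ∎

**3.3. Construction.** Let $\sigma:Y\to X$ be the blowup with weights $\frac13(1,1,2,3)$. Its exceptional divisor is
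$$E=\{\delta=0\}\subset\mathbb P:=\mathbb P(1,1,2,3).$$
Let $\Gamma$ be the proper transform of $C$, and $Y^\circ$ the complement of the proper transform of $F$. Near $E^\circ=E\cap Y^\circ$ we have coordinates
$$\xi=x^3,\qquad\bar y=y/x,\qquad\bar z=z/x^2,\qquad\bar t=t/x^3.$$
For a form $q$, put $\bar q=q(1,\bar y,\bar z,\bar t)$. Then $Y^\circ$ is given by
$$\bar\delta+\xi\bar\alpha_6+\xi^2\bar\alpha_9+\cdots=0.\tag{3.3.1}$$
The curve $\Gamma\subset Y^\circ$ is the $\xi$-axis, and meets $E^\circ=\{\xi=0\}$ at the origin $p$. As $h$ vanishes on $C$, there are constants $c,c'$ with
$$\bar h_3\equiv c\bar z+\bar y(\bar z+c')\pmod{\bar y^2}.\tag{3.3.2}$$

The hypersurface (3.3.1) is smooth at the general points of $E^\circ$. So $Y^\circ$ is normal, with hypersurface singularities. The residue of $dx\,dy\,dz\,dt/(x\alpha)$ pulls back to a generator of its canonical sheaf along $E^\circ$. Thus $K_{Y^\circ}=\sigma^*(K_X+F)\sim0$. Since $F$ is Du Val, $(X,F)$ is PLT, and hence $Y^\circ$ is log terminal.

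The sections $(x:y:z:ut)$ define a morphism $Y\to\mathbb P$. It is the inclusion on $E$ and sends $\Gamma$ to $p$. Let $\pi:Y\to W$ be the Stein factorization of $Y\to\mathbb P\times Z$. The fiber of $Y$ over $o$ is $E\cup\Gamma$. Therefore $\pi$ contracts $\Gamma$ to a point $p'$, is an isomorphism near $E\setminus\{p\}$, and embeds the scheme $E$ in $W$.

**3.4. Lemma.** *The embedding dimension $N$ of $(W,p')$ is at most $4$.*

*Proof.* We work over the germ $(W,p')$, with maximal ideal $\mathfrak n$. Vanishing gives $H^1(\mathscr O_Y)=0$. The functor $H^1$ is right exact, because the fibers have dimension at most one. Hence $H^1(\mathfrak n\mathscr O_Y)=0$, and the scheme fiber $V=\pi^{-1}(p')$ has $H^0(\mathscr O_V)=\mathbb C$.

Since $E$ embeds in $W$, the scheme $V\cap\{\xi=0\}$ is a reduced point. So $V=\Gamma$ near $p$, and the nilradical of $\mathscr O_V$ has finite length. It has no nonzero sections, and therefore $V=\Gamma$.

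The pencil $(x^3:u)$ maps $\Gamma$ isomorphically to $\mathbb P^1$. Together with a minimal embedding $W\subset\mathbb C^N$, it therefore embeds $Y$ in $(\mathbb C^N,0)\times\mathbb P^1$. Let $J$ be the ideal of $Y$, and let $\mathfrak n$ now denote the maximal ideal of $(\mathbb C^N,0)$. As $Y$ is a local complete intersection, $\mathscr N=J/\mathfrak nJ$ is a vector bundle of rank $N-2$ on $\Gamma$. Adjunction and $K_Y\cdot\Gamma=0$ give $\deg\mathscr N=-2$.

All functions on $Y$ come from $\mathbb C^N$, so $H^1(J)=0$. Hence $H^1(\mathfrak nJ)=0$, and $H^0(J)\to H^0(\mathscr N)$ is surjective. By minimality, $H^0(J)\subset\mathfrak n^2$. But $\mathscr N\to(\mathfrak n/\mathfrak n^2)\otimes\mathscr O_\Gamma$ is injective, because $Y$ is smooth at a general point of $\Gamma$. Thus $H^0(\mathscr N)=0$, and $N-4=\chi(\mathscr N)\le0$. ∎

Let $e$ be the multiplicity of the factor $y$ in $\delta$.

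**3.5. Proposition.** *Suppose that $e\ge2$. On the plane $\bar y=0$, the cubic $\bar\alpha_6=0$ is smooth at $p$, and the polynomials $\bar g_3$, $g\in\mathfrak m$, span $\langle\bar z,\bar t\rangle$.*

*Proof.* Let $I$ be the ideal of $E$ in $W$, and put $\mathfrak b=(\xi^{-1}I)\mathscr O_{E^\circ}$. Its zero set is $\{p\}$, since $\pi$ contracts $\Gamma$ and is an isomorphism near $E\setminus\{p\}$. We compute $\mathfrak b$ in two ways.

For large divisible $k$, the sheaf $I\otimes\mathscr O_{\mathbb P}(k)$ is globally generated, and its sections belong to $M_k$. Lemma 3.2 gives
$$\mathfrak b=(\bar w_4,\ \bar g_3\ :\ g\in\mathfrak m).\tag{3.5.1}$$

On the other hand, $\bar y,\bar z,u\bar t$ are independent in the cotangent space of $E$ at $p$, as $e\ge2$. By Lemma 3.4 they generate the maximal ideal of $(W,p')$ together with one more function $v$, which may be chosen in $I$. Then $I=(v,\bar\delta)$ at $p'$. By (3.3.1),
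$$\mathfrak b_p=(\beta,\bar\alpha_6),$$
where $\beta\in\mathbb C\{\bar y,\bar z,\bar t\}$ represents $v/\xi$ on $E$.

Put $A=\mathbb C\{\bar y,\bar z,\bar t\}/(\beta,\bar\alpha_6)$. The ring $A/\bar yA$ is Artinian, so $\beta,\bar\alpha_6,\bar y$ is a regular sequence. By (3.5.1), both $\bar t$ and $\bar h_3$ lie in $\bar\delta A\subset\bar y^2A$. If $c\ne0$ in (3.3.2), then $\bar z\in\bar yA$. If $c=0$, we cancel $\bar y$ and get $\bar z+c'\in\bar yA$, whence $c'=0$ and again $\bar z\in\bar yA$. Therefore
$$(\beta,\bar\alpha_6,\bar y)=(\bar y,\bar z,\bar t).$$

This proves the smoothness. It also shows that $\mathfrak b$ cuts out a scheme of length one on the line $\bar y=\bar t=0$. On that line $\bar w_4$ has degree two, and each $\bar g_3$ is a constant multiple of $\bar z$. By (3.5.1), one of these multiples is nonzero. Since $t\in\mathfrak m$, the assertion follows. ∎

**3.6. Lemma.** *The contraction $f$ is birational. Let $n$ be the multiplicity of the scheme $f^{-1}(o)$ along $C$. If $e\ge2$, then $n\le e$. If $f$ is divisorial, then $n\ge3$.*

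*Proof.* For general $\lambda$, the surface $\{u=\lambda x^3\}\in|-3K_X|$ is finite over $Z$, and its fiber over $o$ has length $n$. On any other contracted curve, $-K_X$ has positive integral degree. Semicontinuity of length gives $n\ge3$ for a divisorial contraction and $n\ge6$ for a $\mathbb Q$-conic bundle.

Let $e\ge2$, and choose $g\in\mathfrak m$ with $\bar g_3\equiv\bar z\pmod{\bar y}$. The ideal $(\xi,t/\xi,g/\xi)$ has colength $e$ at $p$. So $n\le e$.

Let $e=1$, and scale so that $\bar\delta=\bar y+\cdots$. The surface $\bar t=0$ in $Y$ has coordinates $\xi,\bar z$ at $p$. On it $\bar y\equiv-\xi\gamma(\bar z)\pmod{\xi^2}$, where $\gamma=\alpha_6(1,0,\bar z,0)$ has degree three. If $c\ne0$, then $h/\xi\equiv c\bar z\pmod\xi$. If $c=0$, then
$$h/\xi^2\equiv h_6(1,0,\bar z,0)-\gamma(\bar z)(\bar z+c')\pmod\xi,$$
a polynomial of degree exactly four. Either way $h$ vanishes to order at most four along $\Gamma=\{\bar z=0\}$, so $n\le4$.

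In all cases $n<6$. ∎

**3.7. Lemma.** *Let $l$ be a multiple linear factor of $\delta$, and let $g\in\mathfrak m$ be general. On the plane $\bar l=0$, the line $\bar g_3=0$ meets the cubic $\bar\alpha_6=0$ in three distinct points.*

*Proof.* The cubic is in Weierstrass form, so it is reduced and irreducible. If $l=y$, Proposition 3.5 says that the line is a general one through a smooth point of it.

Otherwise $\{l(x,y)=0\}$ is a member of $|-K_X|$ meeting $C$ only at $P$. As $H^1(X,K_X)=0$, every function on it extends to $X$. So $\bar g_3=0$ is a general line of the plane. ∎

**3.8. Computation.** Take the general $g$ as the coordinate $t$. The proper transform $H_Y$ of $H$ has one exceptional curve
$$\Lambda_l=\{l=0\}\subset\mathbb P(1,1,2)$$
for each linear factor $l$ of $\delta$. These curves meet only at the vertex $O=(0:0:1)$, which is their only point outside $Y^\circ$.

Near $O$, the surface is $\{\delta(x,y)+\zeta\cdot\text{unit}=0\}\subset\mathbb C^3_{x,y,\zeta}/\pm1$. So $O$ is an $A_1$ point, and the $\Lambda_l$ meet its $(-2)$-curve transversally at distinct points.

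Elsewhere we use (3.3.1). If $l$ is a simple factor, $H_Y$ is smooth along $\Lambda_l\setminus\{O\}$. If $l$ has multiplicity $k\ge2$, Lemma 3.7 gives exactly three singular points there. At each of them $\eta=\bar\alpha_6+\xi\bar\alpha_9+\cdots$ is a coordinate, and the equation is
$$\bar l^{\,k}\cdot\text{unit}+\xi\eta=0.$$
This is an $A_{k-1}$ point, and the $\eta$-axis $\Lambda_l$ meets one end of its chain.

If $e\ge2$, then $p$ is one of these points, and the $\xi$-axis $\Gamma$ meets the opposite end. If $e=1$, then $\Gamma$ meets $\Lambda_y$ transversally at the smooth point $p$. In both cases $H$ is generically smooth along $C$. It is Cohen–Macaulay, and smooth off $C$ by Bertini's theorem, so it is normal.

Finally, $K_{H_Y}=\sigma^*K_H-\frac23E$, with $E\cdot\Lambda_l=-\frac32$ and $E\cdot\Gamma=1$. Hence
$$K_{H_Y}\cdot\Lambda_l=1,\qquad K_{H_Y}\cdot\Gamma=-1.$$
As $H_Y$ is Du Val along $\Lambda_l$, this curve becomes a $(-3)$-curve on the minimal resolution.

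**3.9. Proof of Theorem 1.3.** Apply Lemma 2.4 to $(H_Y,\Gamma)$. If $e\ge2$, then $p$ is the only singular point on $\Gamma$, and we get (c) or (d).

If $e=1$, a chain of $(-2)$-curves may be attached to $\tilde C$. Its length is at most one. Otherwise, contracting $\tilde C$ and the first curve of the chain would make the second curve and $\Lambda_y$ into intersecting $(-1)$-curves. We get (a) or (b).

All these graphs over points of $H$ are graphs of rational singularities. Vanishing on $X$ gives $f_*\mathscr O_H=\mathscr O_T$ and $R^1f_*\mathscr O_H=0$. Hence $T$ is normal and rational.

In (a) and (b) with the bracketed vertex, and in (d), the graph contracts to $A_2$, $D_4$ and $E_6$. Then $Z$ is Gorenstein. If $f$ were small, we would have $K_X=f^*K_Z$. So $f$ is divisorial.

In (c) we have $n\le2$, so $f$ is flipping by Lemma 3.6. Consider (a) and (b) without the bracketed vertex. Give coefficient $2$ to the curve over $O$, and in (b) also to the vertex of valency four. Give coefficient $1$ to all other curves. This cycle has non-positive degree on every curve, so $n=1$ by 2.1.4. Again $f$ is flipping. ∎

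## 4. Case cA/m with $H$ normal

**4.1. Setup.** From now on $(X,C)$ is as in Theorem 1.4 or 1.5. In the first case $P$ is cA/m by 2.1.3 and Theorem 1.3.

Since $F$ has type A, we have $F^\sharp=\{yz=t^k\}$, with characters $(a,-a,0)$. Let $g\in\mathfrak m$ be general. If $f$ is birational, $g|_F$ is a general element of $\mathfrak m_F=(t,y^m,z^m)$. If $f$ is a $\mathbb Q$-conic bundle, then $m>2$, and $g|_F$ contains the term $t$ by Lemma 2.3. In either case $F^\sharp\cap H^\sharp$ is a node.

Thus $(x,g):X^\sharp\to\mathbb C^2$ is an equivariant deformation of a node. Rename $g$ as $t$. The Morse lemma with parameters gives
$$(X,P)=\{yz=\psi(x^m,t)\}/\boldsymbol\mu_m(1,a,-a,0),\qquad F=\{x=0\},\quad H=\{t=0\}.\tag{4.1.1}$$
The curve $\Upsilon=F\cap H$ has two branches $\Upsilon_1,\Upsilon_2$, and $K_H+\Upsilon\sim0$. For a $\mathbb Q$-conic bundle both are sections of $H\to T$.

In this section we assume that $\psi(x^m,0)\ne0$. Then $H^\sharp\simeq\{yz=x^{dm}\}$. So $H$ is normal, and $(H,P)$ is a T-singularity with toric boundary $\Upsilon$.

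**4.2. Proposition.** *Under this assumption $f$ is birational.*

*Proof.* Otherwise the fiber over $o$ is a multiple of $C$, so $\Upsilon_1\cdot C=\Upsilon_2\cdot C$. The divisors of $y^m$ and $z^m$ are $dm^2\Upsilon_1$ and $dm^2\Upsilon_2$. Hence $y$ and $z$ have the same order on the irreducible curve $C^\sharp$. On its normalization, $y/z$ is then a unit of character $2a$ at a fixed point of $\boldsymbol\mu_m$. So $m\mid2a$, contrary to $m>2$. ∎

**4.3. Proof of 1.5 (i).** Lemma 2.4 describes $\tilde C$ and the singularities other than $P$. In particular $(H,\Upsilon)$ is LC, and so is $(X,H+F)$. If $B$ is the reduced chain over $P$, then $K_{\tilde H}+\tilde\Upsilon+B\sim0$. Intersecting with $\tilde C$ gives $B\cdot\tilde C=1$. ∎

## 5. Case cA/m with $H$ not normal

**5.1. Setup.** Now let $H^\sharp=\{yz=0\}$. As $H$ is smooth off $C$, the curve $C^\sharp$ is the $x$-axis in (4.1.1). Since $H$ is general, every hyperplane section through $C$ is singular along $C$.

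Let $\nu:H'\to H$ be the normalization. The surface $H$ is Cohen–Macaulay, with normal crossings generically along $C$. So the conductor $C'$ is reduced, and $H$ is obtained from $H'$ by gluing along the double cover $C'\to C$. Over $P$ lie two points $P_1,P_2$, of types $\frac1m(1,\pm a)$, with toric boundaries $C'+\Upsilon_i$.

The germ $T$ is normal: it is either a smooth curve or a Cohen–Macaulay surface with an isolated singularity. Hence $C'$ is connected.

**5.2. Lemma.** *The pair $(X,H+F)$ is LC, and $\Delta(H',C')$ is a chain of rational curves of the form*
$$\varDelta_1-\diamond-\varDelta_2\qquad\text{or}\qquad\varDelta_1-\diamond-\varDelta_3-\diamond-\varDelta_2.$$

*Proof.* We have $K_{H'}+C'+\Upsilon\sim0$. On the normalization of a component of $C'$, the different is therefore effective and integral, of degree at most two. It has coefficient one at $P_i$.

If $C'$ is irreducible, the different is $P_1+P_2$. Then $C'$ is rational, and $H'$ and $C'$ are smooth elsewhere.

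Otherwise two components $C'_i\ni P_i$ meet at a point $Q'$, and the different on $C'_i$ must be $P_i+Q'$. The pair is then LC at $Q'$, so it is a cyclic quotient with toric boundary there. There are no further singular points. Inversion of adjunction gives the first assertion. ∎

**5.3. Lemma.** *If $f$ is birational, then $C'$ is reducible. Both $\tilde C_i$ are contracted on the minimal resolution of $T$, and one of them is a $(-1)$-curve.*

*Proof.* By Lemma 5.2, $T$ is smooth or a cyclic quotient. If a component of $\tilde C$ survived on its minimal resolution, some $g\in\mathfrak m$ would vanish simply along it, by 2.1.4. Then $\{g=0\}$ would be generically smooth along $C$, a contradiction.

The first curve contracted is thus a $(-1)$-curve in $\tilde C$. If $C'$ were irreducible, we would get $C'^2=-1+\frac am+\frac{m-a}m=0$, which is impossible. ∎

**5.4. Proof of (1.5.1).** Let $Q=\nu(Q')$ and $\kappa=1+\sum(c_i-2)$. By [Rie74], the local ring at $Q'$ has minimal monomial generators
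$$v_1=\chi_0,\ \chi_1,\dots,\chi_\kappa,\ \chi_{\kappa+1}=v_2,\qquad\chi_{i-1}\chi_{i+1}=\chi_i^{p_i},\quad p_i\ge2.$$
If $Q'$ is smooth, put instead $\chi_1=v_1v_2$ and $p_1=1$. We may arrange that the gluing identifies the coordinates $v_i$ on the curves $C_i'$. Then $v=v_1+v_2$ and $\chi_1,\dots,\chi_\kappa$ are functions on $H$. For singular $Q'$ their differentials are independent. Since $(X,Q)\subset\mathbb C^4$, we get $\kappa\le3$, the first inequality.

We claim that $(H,Q)$ is given by
$$vw=y^i+z^j,\qquad yz=w^k,\tag{5.4.1}$$
with the following data.

| $\kappa$ | $(y,w,z)$ | $(i,j,k)$ |
|---|---|---|
| 1 | $(v_1\chi_1,\ \chi_1,\ v_2\chi_1)$ | $(1,\ 1,\ p_1+2)$ |
| 2 | $(\chi_1,\ \chi_1\chi_2,\ \chi_2)$ | $(p_1+1,\ p_2+1,\ 1)$ |
| 3 | $(\chi_1,\ \chi_2,\ \chi_3)$ | $(p_1,\ p_3,\ p_2)$ |

Indeed, $H$ maps finitely to this complete intersection. The map is an isomorphism on the torus $w\ne0$ and along the punctured $v$-axis, where both surfaces have normal crossings. Both are Cohen–Macaulay, so it is an isomorphism.

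Let $N_i$ be the normal bundle of $\tilde C_i$. Off $P$ and $Q$ we can write $X$ locally as $y'z'=t\vartheta$. The expressions $\vartheta\,\partial_{y'}\otimes\partial_{z'}$ define a section $\theta$ of $N_1\otimes N_2$, the class of the first-order deformation. It is nonzero, as $X$ is generically smooth along $C$.

Over $P$, the curves $\tilde C_i$ have local equations $y/x^a$ and $z/x^{m-a}$, and parameter $x^m$. By (4.1.1), $\theta$ has at most a simple pole at $P$.

At $Q$, the threefold is obtained by adding terms $t\epsilon_1$ and $t\epsilon_2$ to the right sides of (5.4.1). Eliminating $w$ gives
$$\theta=\epsilon_2\,\partial_y\otimes\partial_z\quad(\kappa=1,3),\qquad\theta=(\epsilon_2+\epsilon_1/v)\,\partial_y\otimes\partial_z\quad(\kappa=2).$$
The conormal sections $d\chi_1$ on $\tilde C_1$ and $d\chi_\kappa$ on $\tilde C_2$ have simple zeros over $Q'$. By the table, $\theta$ has a pole of order at most $5-\kappa$ at $Q$. It is thus a nonzero section of
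$$\mathscr L=N_1\otimes N_2\bigl(P+(5-\kappa)Q\bigr).$$
The second inequality says exactly that $\deg\mathscr L\ge0$. This completes 1.5 (ii). ∎

**5.5. Proposition.** *If $f$ is a $\mathbb Q$-conic bundle, then $C'$ is irreducible and $H\simeq\{\phi=0\}$.*

*Proof.* The fiber of $\tilde H\to T$ is a chain joining two sections. Successive contractions of $(-1)$-curves preserve this shape and end at $\mathbb P^1\times T$. So $H'$ is toric. The sections have rays $(0,\pm1)$, and the components of $C'$ have rays $(m,b_i)$.

Suppose there are two components. The types of $P_1$ and $P_2$ are opposite, which means $b_1\equiv b_2\pmod m$, say $b_1-b_2=dm>0$. Then $Q'$ is a cyclic quotient of order $dm^2$ and Gorenstein index $m$, that is, of type $\frac1{dm^2}(1,dmb-1)$. By 2.1.5, $\sum(c_i-2)>2$. This contradicts the local bound $\kappa\le3$ of 5.4.

Hence $H'$ is the quotient of $\mathbb P^1_{\xi:\eta}\times\mathbb C_r$ by $\boldsymbol\mu_m$, acting with characters $(0,1;a)$. The gluing involution exchanges $P_1$ and $P_2$, so after rescaling it is induced by $\xi\leftrightarrow\eta$. Put
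$$(x:y:z:u)=(\xi\eta:\ r\xi^{2a}:\ r\eta^{2m-2a}:\ -\xi^{2m}-\eta^{2m}).$$
This maps $H'$ finitely to the germ $\{\phi=0\}$. That germ is smooth off the line $y=z=0$, and generically along it has two transversal sheets, each covered once. So the map is its normalization. It induces the same gluing as $\nu$, and therefore $H\simeq\{\phi=0\}$. ∎

**5.6. Proof of Theorem 1.4.** It remains to obtain (1.4.1). The partial derivatives of $\phi$ define a map
$$d\phi:\mathscr E=\mathscr O_H(1)\oplus\mathscr O_H(a)\oplus\mathscr O_H(m-a)\oplus\mathscr O_H(m)\longrightarrow\mathscr O_H(2m).$$
Its cokernel is an extension of $\mathscr O_C(2m)$ by two sheaves of length one, generated by $y$ at the points $u=\pm2x^m$. So the five monomials in (1.4.1) span the sections of the cokernel. By the Euler sequence, its kernel is an extension of the tangent sheaf $\Theta_H$ by $\mathscr O_H$.

Consider the $\boldsymbol\mu_m$-invariant vector fields on $\mathbb P^1\times\mathbb C$ which are tangent to $r=0$ and invariant there under $\xi\leftrightarrow\eta$. They form a subsheaf of finite colength in $\Theta_H$. It is an extension of direct summands of the direct images of $\Theta_{\mathbb P^1}$ and $r\Theta_{\mathbb P^1\times\mathbb C}$. Hence $H^1(\Theta_H)=0$ and $H^1(\ker d\phi)=0$. It follows that
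$$H^0(\mathscr E)\oplus\mathbb C^5\longrightarrow H^0(\mathscr O_H(2m))\tag{5.6.1}$$
is surjective.

Write $\mathscr O_Z=\mathbb C\{s,t\}$. By adjunction $\mathscr O_H(1)=\mathscr O_H(-K_X)$, so $R_k/tR_k=H^0(\mathscr O_H(k))$ for $k\ge0$. In particular $t,s$ is a regular sequence on $R_k$, and $R_k$ is free.

Regard (1.4.1) as an equation in $R_{2m}$ for unknowns $(x,y,z,u)\in R_1\oplus R_a\oplus R_{m-a}\oplus R_m$ and $\lambda\in\mathbb C\{t\}^5$. In bases it is a polynomial system with coefficients in $\mathbb C\{s,t\}$. It has a solution at $t=0$ with $\lambda=0$, and its derivative there is (5.6.1).

By the Smith normal form over $\mathbb C\{s\}$, this derivative has a bounded right inverse on bounded holomorphic functions on a small disc in $s$. The implicit function theorem in Banach spaces now gives a solution holomorphic in $t$.

The resulting map $X\to\mathbb P(1,a,m-a,m)\times\mathbb C_t$ is an embedding, since it is one on $H$. Its image lies in the hypersurface (1.4.1). Both are flat over $\mathbb C_t$ with the same central fiber, so they coincide. ∎

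**5.7. Proof of the converse in Theorem 1.5.** We glue local smoothings, as in [Mor88, §1b]. Cover $C$ by an annulus and small discs around $P$ and the second special point, if there is one.

In case (i), take $yz=x^{dm}+t$ on the cover at $P$, a smoothing with smooth total space at the Du Val point, and the trivial family over the annulus. All are trivial on the overlaps, so they glue.

In case (ii), the inequalities (1.5.1) give the form (5.4.1) and a section $\theta$ of $\mathscr L$ with no zeros off $P$. We realize $\theta$ on each piece.

- At $P$, where $\theta=\vartheta(x^m)\,\partial_y\otimes\partial_z$, take $yz=t\vartheta+t^2$. This gives a terminal cA/m point.
- At $Q$, realize $\theta$ by a unit $\epsilon_2(v)$ if $\kappa=1,3$, and by a unit $\epsilon_1(v)$ if $\kappa=2$. Let the other $\epsilon_i$ be zero, except that for $\kappa=3$ it is a general constant. The total space is smooth or has an ordinary double point.
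- Over the annulus, choose coordinates with $H=\{yz=0\}$ and $\theta=\partial_y\otimes\partial_z$, and take $yz=t$.

On an overlap, any smoothing with class $\theta$ has the form $yz=t(1+yA+zB+tD)$. Rewriting this as
$$(y-tB)(z-tA)=t\bigl(1+t(D+AB)\bigr)$$
identifies it with $yz=t$, by a map which is the identity on $H$. So these pieces also glue.

In both cases we obtain a terminal threefold $X\supset H$. The graph contracts to a chain, so $T$ is rational. This gives $R^1f_*\mathscr O_H=0$; in case (ii) one also uses $\nu_*\mathscr O_{H'}/\mathscr O_H\simeq\mathscr O_{\mathbb P^1}(-1)$. A contraction of a surface germ which is an isomorphism off $o$ and satisfies this vanishing extends to every deformation of its source [KM92, 11.4]. We get a birational contraction of $X$.

Finally, put $F=\{x=0\}$. The divisor $K_X+F$ is Cartier, and the graph shows that it has degree zero on $C$. Hence $-K_X\sim F$ is ample, and $F\cap C=\{P\}$. The germ has the required type by 1.2. ∎
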